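\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\HP}{{\mathfrak H}}
\newcommand{\BU}{{\mathbf U}}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\lan}{\langle}
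\newcommand{\ran}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

\title[Phases and generic Ext-groups]{Phases and generic Ext-groups of semistable objects on an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every complexified ample class $\om$ on an abelian variety $A$, Polishchuk constructed a phase function on the Lagrangian-invariant objects of $D^b(A)$. He proved an inequality between the phases of two such objects and the degree of their Ext-group. We prove the optimal quantitative form of this inequality, with one of the objects replaced by any semistable object for the Bridgeland stability associated with $\om$. Equality forces all stable factors to be Lagrangian-invariant. We also show that exterior products of semistable objects are semistable, and deduce a bound for an arbitrary pair of objects. There is no restriction on the dimension or the characteristic.
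\end{abstract}
\maketitle

\centerline{\sc Introduction}
\medskip

Let $A$ be an abelian variety of dimension $n$, and let $\om=\beta+i\alpha$ be a point of its complexified ample cone $D_A\sub\NS(A)\ot\C$. Set
$$Z_\om(F)=\int_A e^{-\om}\ch(F),\qquad \vol(\om)=\alpha^n/n!.$$
In \cite{P} Polishchuk lifted the argument of $Z_\om$ to a real-valued phase function $\phi$ on Lagrangian-invariant objects (LI-objects). These include the sheaves $\OO_x$, the simple semihomogeneous bundles and their images under autoequivalences. His main result \cite[Thm.\ 3.3.2]{P} says that $\phi$ behaves like the phase function of a stability condition. It is equivariant, and for transversal LI-objects $S$ and $F$ with $\Ext^j(S,F)\neq0$ one has $\phi(S)\le\phi(F)+j$.

Stability conditions with the central charge $Z_\om$ were constructed on abelian surfaces in \cite{Br-K3}, on abelian threefolds in \cite{MP,BMS}, and on products of elliptic curves in \cite{Liu,LMPSZ}. Li \cite{Li} used the last case to produce stability conditions on all smooth complex projective varieties. They exist over any field and satisfy the mass-Hom bound of \cite{HLR}: $\dim\Hom(S,F)$ is at most a constant depending on $S$ times the mass of $F$ (see \cite{LLL}). On abelian surfaces, Lahoz and Rojas \cite{LR} expressed the cohomological rank functions of \cite{JP} through Harder--Narasimhan filtrations.

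The goal of this paper is to find the exact relation between phases, masses and dimensions of Ext-groups. Let $h^j(S,F)$ be the dimension of $\Ext^j(S,F)$ after a general translation of $S$ and a general twist by $\Pic^0(A)$. Our main result (Theorem \ref{main-thm}) states that for every LI-object $S$ and every semistable object $F$,
$$\sum_j\frac{h^j(S,F)}{\sin^n(\pi\de_j/n)}\le\frac{|Z_\om(S)|\,|Z_\om(F)|}{\vol(\om)},\qquad \de_j=\phi(F)+j-\phi(S),$$
where only the degrees with $0<\de_j<n$ can occur. Polishchuk's inequality is the assertion $\de_j\ge0$ in the case when $F$ is also an LI-object. The weight $\sin^n$ is optimal, and equality implies that all stable factors of $F$ are LI-objects.

Semistability refers here to the unique full stability $\si_\om$ which has the central charge $Z_\om$ and extends Polishchuk's phase function. We know of no reference for its existence in general, so we derive it from Li's construction (Theorem \ref{exist-thm}).

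Our second result (Theorem \ref{product-thm}) is that $F\boxtimes G$ is semistable of phase $\phi(F)+\phi(G)$ whenever $F$ and $G$ are semistable. It implies the displayed inequality for an arbitrary pair of semistable objects, but with $\sin$ replaced by $1+\sin$ (Corollary \ref{pair-cor}). We have not been able to decide whether the sharp weight is valid for all pairs.

Both results are proved first on powers of an elliptic curve, one factor at a time. The key estimate is Lemma \ref{fiber-lem}, which controls the Harder--Narasimhan filtration on a general fiber. Its summation by parts is in the spirit of \cite{Langer} and \cite{Liu}. For exterior products we combine the induction on a discriminant from \cite{BMS} with the maximum principle. Li's construction then transfers both statements to $A$ up to errors, which disappear after pulling back by isogenies of large degree.

Section \ref{prelim-sec} collects facts on masses and induced stabilities. In Section \ref{unique-sec} we show that a full stability on $A$ is determined by its central charge and the phase of a point. Section \ref{ell-sec} treats powers of an elliptic curve, and Section \ref{main-sec} the general case.

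\medskip
\noindent
{\it Notations and conventions}. The ground field is algebraically closed, of any characteristic. All functors are derived, and HN stands for Harder--Narasimhan. We write $\NN(X)$ for the numerical Grothendieck group, $\HP$ for the upper half-plane, and $[l]$ for multiplication by $l$ on an abelian variety. For $\xi\in A\times\hat A$ we denote by $T_\xi$ the corresponding translation followed by the twist by an element of $\Pic^0(A)$.

For $\ga\in\NS(A)\ot\Q$ we denote by $V_\ga$ a simple semihomogeneous bundle of slope $c_1/\rk=\ga$. Every semihomogeneous bundle of slope $\ga$ is an iterated extension of twists of $V_\ga$ by $\Pic^0(A)$ (see \cite[Sec.\ 6]{Mukai}).

For an integer $a\ge1$ we set $s_a(\de)=\sin^a(\pi\de/a)$ if $0\le\de\le a$, and $s_a(\de)=0$ otherwise. By convention $0/0=0$, and $c/0=\infty$ for $c>0$.

\section{Preliminaries}\label{prelim-sec}

\subsection{Masses and phase distributions}

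By a {\it stability} on a smooth projective variety $X$ we mean a stability condition $\si=(Z,P)$ on $D^b(X)$ with the support property for some torsion-free quotient $\Lambda$ of $\NN(X)$. Thus, $Z$ factors through $\Lambda$, and the class in $\Lambda$ of a semistable object $F$ has norm at most $C|Z(F)|$. A stability is {\it full} if one can take $\Lambda=\NN(X)$.

We use the following standard facts (see \cite[Sec.\ 6, 7]{Br}, \cite[App.\ A]{BMS}). The categories $P(\phi)$ have finite length. Stability of an object is an open condition on $\si$, and semistability is a closed one. Two stabilities with the same central charge coincide if their slicings are at distance $<1$. Finally, if $\eta<1/8$ and $Z':\Lambda\to\C$ satisfies $|Z'-Z|\le\eta|Z|$ on semistable objects, then $Z'$ is the central charge of a stability $\si'$ whose slicing is at distance $<\eta$ from $P$.

If $F$ has HN factors $F_j$ of phases $\phi_j$, we denote by $\mu_F$ the measure on $\R$ with an atom of weight $|Z(F_j)|$ at each $\phi_j$. We set
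$$m_t(F)=\int e^{t\psi}\,d\mu_F(\psi)\quad(t\in\R),\qquad m(F)=m_0(F).$$
The number $m(F)$ is the {\it mass} of $F$. The next lemma is essentially due to Ikeda \cite{Ikeda}.

\begin{lem}\label{mass-lem}
(i) For an exact triangle $F_1\to F_2\to F_3$ one has $m_t(F_2)\le m_t(F_1)+m_t(F_3)$.

\noindent
(ii) For $\si'$ as above and fixed $t$ one has $m_t^{\si'}(F)/m_t^\si(F)=1+O(\eta)$, uniformly in $F\ne0$.
\end{lem}

\begin{proof}
(i) Let $H_\psi$ be the cohomology functor with values in the heart $P((\psi,\psi+1])$. The function $\Im(e^{-i\pi\psi}Z)$ is additive and nonnegative on this heart. Hence, $\Im(e^{-i\pi\psi}Z(H_\psi F))$ is subadditive in triangles. Its integral against $e^{t\psi}d\psi$ is a constant positive multiple of $m_t(F)$.

(ii) If $F$ is semistable for one of the two stabilities, then its HN phases for the other lie within $\eta$ of its phase. This gives $\cos(\pi\eta)\,m^{\si'}(F)\le(1+\eta)|Z(F)|$ for $\si$-semistable $F$, and $(\cos(\pi\eta)-\eta)\,m^\si(F)\le|Z'(F)|$ for $\si'$-semistable $F$. Now apply (i).
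\end{proof}

\subsection{Induced stabilities}

We need the following criteria, which come from \cite[Thm.\ 2.1.2, Cor.\ 2.2.2]{P-const} (see also \cite[Prop.\ 3.4]{Li} and \cite[Sec.\ 3]{LLL}).

\begin{prop}\label{induce-prop}
Let $f:X\to Y$ be a finite morphism of smooth projective varieties.

\noindent
(i) If $(Z,P)$ is a stability on $Y$ with $P(\phi)\ot f_*\OO_X\sub P(\ge\phi)$ for all $\phi$, then $(Z\circ f_*,(f_*)^{-1}P)$ is a stability on $X$.

\noindent
(ii) If $f$ is surjective and $(Z,P)$ is a stability on $X$ with $f^*f_*P(\phi)\sub P(\le\phi)$ for all $\phi$, then $(Z\circ f^*,(f^*)^{-1}P)$ is a stability on $Y$.
\end{prop}

Every stability on $A$ is invariant under the functors $T_\xi$ (see \cite[Thm.\ 3.5.1]{P-const}, \cite[Sec.\ 2.3]{LMPSZ}). Let $\BU$ be the algebraic group of symplectic automorphisms of $A\times\hat A$. By \cite[Sec.\ 3.1]{P}, a central extension $\widetilde{\BU(\Q)}$ of $\BU(\Q)$ acts on stabilities, preserving fullness and distances between slicings. The endofunctor $\Phi_g$ attached to $g$ sends $P_\si(\phi)$ into $P_{g\si}(\phi)$, and its right adjoint sends $P_{g\si}(\phi)$ into $P_\si(\phi)$.

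Among these endofunctors are $[l]^*$ and $\ot V_\ga$. We denote the image of $\si$ under the latter by $\si\lan\ga\ran$. Its central charge is $F\mapsto Z(e^{-\ga}[F])$. We also recall that LI-objects are semistable for every full stability (see \cite[Prop.\ 3.1.4]{P}).

For $\FF,\GG\in D^b(X\times Y)$ we will use the implication
\begin{equation}\label{fiberwise-eq}
\Hom^{\le0}(\FF_y,\GG_y)=0\ \text{ for all closed }y\in Y\quad\Longrightarrow\quad\Hom(\FF,\GG)=0.
\end{equation}
It holds because the relative $R\Hom$ is then a complex on $Y$ concentrated in degrees $\ge1$.

\begin{lem}\label{twist-lem}
Let $(Z,P)$ be a stability on $A$, and let $q:A\to B$ be a surjection onto an abelian variety of dimension $b$. Let $M$ be the inverse of an ample line bundle on $B$, or $M=\OO_x[-b]$ with $x\in B$. Then $P(\phi)\ot q^*M\sub P([\phi-b,\phi])$.
\end{lem}

\begin{proof}
In both cases $M$ is the Fourier--Mukai transform of a vector bundle on $\hat B$. So for $F\in P(\phi)$ we have $F\ot q^*M=p_{1*}\FF$, where the fibers of $\FF\in D^b(A\times\hat B)$ over $\hat B$ are sums of twists of $F$ by $\Pic^0(A)$. These fibers lie in $P(\phi)$. The left and right adjoints of $p_{1*}$ are $p_1^*$ and $p_1^*[b]$. By \eqref{fiberwise-eq}, the object $p_{1*}\FF$ has no nonzero morphisms from $P(>\phi)$ or to $P(<\phi-b)$.
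\end{proof}

\section{Stabilities with a given central charge}\label{unique-sec}

\subsection{Uniqueness}

\begin{lem}\label{cont-lem}
Let $\si$ be a stability on $A$ with the lattice $\Lambda$, and let $H$ be an ample class such that multiplication by $H$ descends to $\Lambda\ot\Q$. Then $\si\lan\eps H\ran\to\si$ as $\eps\to0$ in $\Q$. If in addition the Euler characteristic factors through $\Lambda$, then $\si$ is full.
\end{lem}

\begin{proof}
We can assume that $H$ is the class of a symmetric very ample bundle $L$. Every object of $D^b(A)$ is a summand of a bounded complex of sums of powers of $L$. The same holds for the diagonal in $A\times A$ and the bundle $L\boxtimes L$. So for objects $G$ with cohomology in a fixed range, Lemma \ref{mass-lem}(i) gives
\begin{equation}\label{crude-eq}
m_t(G)\le C\sum_{|j|\le C}\dim H^*(A,G\ot L^j).
\end{equation}

Fix $F\in P(\phi)$. For $\eps=a/l^2$ the bundle $W_a=[l]_*L^a$ is semihomogeneous of slope $\eps H$. Hence,
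$$m_t^{\si\lan-\eps H\ran}(F)=l^{-2n}m_t^\si(F\ot W_a).$$
A divisor $D\in|L|$ gives an embedding $W_a\to W_{a+1}$ with cokernel $[l]_*(L^{a+1}|_D)$. Since $\dim H^*(D,L^j)=O(|j|^{n-1})$, the bound \eqref{crude-eq} shows that $m_t$ of the tensor product of this cokernel with $F$ is $O(l^{2n-2})$, uniformly for $|a|\le l^2$. Therefore, $\eps\mapsto m_t^{\si\lan\eps H\ran}(F)$ is Lipschitz on $\Q\cap[-1,1]$.

For $\eps$ in a small closed interval around $0$, let $\si^\eps$ be the deformation of $\si$ with the central charge $Z\circ e^{\eps H}$. For rational $\eps$ set $\rho_\eps=\si^\eps\lan\eps H\ran$. All $\rho_\eps$ have the central charge $Z$ and satisfy the support property with the same constant. Consider the function
$$f(\eps)=\int\cosh(\psi-\phi)\,d\mu_F^{\rho_\eps}(\psi).$$
It is a linear combination of $m_1$ and $m_{-1}$. So it is uniformly continuous, by the previous paragraph and Lemma \ref{mass-lem}(ii). By the support property, it takes only finitely many values below any given bound. Hence, $f(\eps)=f(0)=|Z(F)|$. This forces $F$ to be $\rho_\eps$-semistable of phase $\phi$. Thus $\rho_\eps=\si$, that is, $\si\lan-\eps H\ran=\si^\eps$, and the first assertion follows.

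The rest is close to the argument of \cite{Cheng}. Iterating Lemma \ref{mass-lem}(ii) we get $m(F\ot L^j)\le C_j\,m(F)$ for all $F$. Hence, $m(F\ot G)\le C_G\,m(F)$ for each fixed $G$. If $\chi$ factors through $\Lambda$, then $|\chi(F\ot G)|\le C\,m(F\ot G)$. Letting $G$ run over generators of $\NN(A)$, we obtain the support property for $\NN(A)$.
\end{proof}

For products of curves of positive genus the next statement is \cite[Thm.\ 1.1]{LMPSZ} (see \cite{FLZ} for abelian threefolds). We replace the fibrations used in \cite{LMPSZ} by pencils of divisors. The last step of the proof is taken from there.

\begin{prop}\label{unique-prop}
A full stability on $A$ is determined by its central charge and the phase of $\OO_x$.
\end{prop}

\begin{proof}
Let $(Z,P)$ and $(Z,P')$ be two such stabilities with the same phase of $\OO_x$, and let $L$ be very ample. Transport both by $[l]^*$ with $l\gg0$. By Lemma \ref{cont-lem}, we can then assume that tensoring with $L^{\pm1}$ changes phases by less than $1$. By Lemma \ref{twist-lem}, we have $P(\phi)\ot\OO_D\sub P(\le\phi+1)$ for $D\in|L|$, and similarly for $P'$.

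For an object $G$ let $B(G)$ be the common zero locus of the sections $s$ of $L$ for which $s:G\to G\ot L$ vanishes. It contains the support of $G$. Let $G_1\to G\to G_2$ be a triangle with $G_1\in P(>\phi)$ and $G_2\in P(\le\phi)$, and suppose that $s$ vanishes on $G$. Then $s:G_1\to G_1\ot L$ factors through $G_2\ot L[-1]\in P(\le\phi)$. Similarly, $s:G_2\ot L^{-1}\to G_2$ factors through $G_1\ot L^{-1}[1]\in P(>\phi)$. So both maps vanish. Thus, the class $\CC_d$ of objects with $\dim B(G)\le d$ is closed under HN truncations for $P$, and likewise for $P'$.

We prove by induction on $d$ that the two slicings agree on $\CC_d$. For $d=0$ both HN filtrations are given by the standard truncations. Let $d\ge1$ and $G\in P'(\phi)\cap\CC_d$. In a general pencil in $|L|$ no member contains a $d$-dimensional component of $B(G)$. For each member $D$ we then have $G\ot\OO_D\in\CC_{d-1}$, so $G\ot\OO_D\in P(\le\phi+1)$ by induction. Hence, for $F\in P(>\phi+1)$ every nonzero section in the pencil induces an isomorphism
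$$\Hom(F,G\ot L^{-1})\to\Hom(F,G).$$
A pencil of square matrices of positive size has a singular member, so these spaces vanish. Thus $P'(\phi)\cap\CC_d\sub P(\le\phi+1)$. Applying this to the last $P'$-factor of an object of $P(\phi)\cap\CC_d$, and using symmetry, we get
$$P(\phi)\cap\CC_d\sub P'([\phi-1,\phi+1]).$$

Now consider the triangle $G_1\to G\to G_2$ above for $G\in P'(\phi)\cap\CC_d$. We have $G_1\in P((\phi,\phi+1])$. Since $G_2[-1]\in P'(\le\phi)$, we also have $G_1\in P'((\phi-1,\phi])$. If $G_1\neq0$, these conditions put $Z(G_1)$ into two disjoint half-planes. Hence, $P'(\phi)\cap\CC_d\sub P(\le\phi)$. By symmetry and the same argument with the last factor, the slicings agree on $\CC_d$.
\end{proof}

\subsection{The family $\si_\om$}

In this subsection we assume that $A$ has a full stability with the central charge $Z_{\om_0}$ for some $\om_0\in D_A$. Theorem \ref{exist-thm} will show that this is always the case.

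\begin{prop}\label{family-prop}
(i) For every $\om\in D_A$ there is a unique full stability $\si_\om=(Z_\om,P_\om)$ with $\OO_x\in P_\om(0)$. It depends continuously on $\om$.

\noindent
(ii) The phase of an LI-object for $\si_\om$ is given by the function $\phi_{(\om,0)}$ of \cite[Thm.\ 3.3.2]{P}. LI-objects with only scalar endomorphisms are stable.
\end{prop}

\begin{proof}
(i) The set of $\om$ for which $\si_\om$ exists is nonempty and open. By \cite[Cor.\ 2.5.6]{P}, the central charge of $g\si_\om$ is proportional to $Z_{g\om}$. Normalizing by the action of $\C$ on stabilities, we see that this set is $\BU(\Q)$-invariant. All $\BU(\Q)$-orbits in $D_A$ are dense, since $\BU(\R)$ acts transitively. So the set is all of $D_A$. Uniqueness, and hence continuity, follow from Proposition \ref{unique-prop}.

(ii) The phase of $V_\ga$ is continuous in $\om$, so it differs from $\phi_{(\om,0)}(V_\ga)$ by a constant. It lies in $[-n,0]$, because $\Hom(V_\ga,\OO_x)$ and $\Ext^n(\OO_x,V_\ga)$ are nonzero. On the disc $\om=\ga+z\alpha$, $z\in\HP$, the function $\phi_{(\om,0)}(V_\ga)=\frac n\pi\arg(-z)$ takes all values in $(-n,0)$. So the constant is zero.

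Let $g\in\widetilde{\BU(\Q)}$ send $(\om,0)\in D_A\times\C$ to $(\om',c)$. Then $g\si_\om$ has the same central charge as the translate of $\si_{\om'}$ by $c$, so the two differ by an even shift. Choose $V_\ga$ such that $\Phi_g(V_\ga)$ is a shifted vector bundle. By \cite[Thm.\ 3.3.2(i)]{P} and the case of bundles, this object has the same phase for both stabilities, so they are equal. As $\widetilde{\BU(\Q)}$ acts transitively on classes of LI-objects, the first assertion follows.

The second assertion is known over $\C$ (see \cite{FLZ}). By \cite[Prop.\ 1.4.1]{P}, an autoequivalence reduces it to the case of $V_\ga$. The points of the Lagrangian subvariety of $A\times\hat A$ attached to $V_\ga$ form a divisible group. This group permutes the stable factors of $V_\ga$, so it fixes each of them. Their cohomology sheaves are therefore semihomogeneous bundles of slope $\ga$, and their classes are integer multiples of $[V_\ga]$. Hence, there is only one factor.
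\end{proof}

\begin{lem}\label{transport-lem}
(i) One has $\si_\om\lan\ga\ran=\si_{\om+\ga}$, and $[l]^*$ transports $\si_\om$ to $\si_{l^2\om}$ up to a positive factor in the central charge. Also, $P_\om(\phi)^\vee=P_{-\bar\om}(-n-\phi)$.

\noindent
(ii) Let $\Phi:D^b(A)\to D^b(B)$ be an equivalence with an abelian variety $B$, sending the class $e^\om$ to $c\,e^{\om'}$, where $\om'\in D_B$. Then $\Phi$ takes $P_\om$ to $P_{\om'}$, changing all phases by the same amount, and
$$Z_\om(F)=c\,Z_{\om'}(\Phi F),\qquad\vol(\om)=|c|^2\vol(\om').$$
\end{lem}

\begin{proof}
The statements about slicings follow from Proposition \ref{unique-prop}. The last two formulas hold because $\Phi$ preserves the Euler form, $Z_\om(F)=\chi(e^\om,F)$, and $\chi(e^\om,e^{\bar\om})=(-2i)^n\vol(\om)$.
\end{proof}

Part (ii) applies to the autoequivalences attached to $\BU(\Z)$ (see \cite[Thm.\ 2.5.3]{P}). It also applies to the Fourier--Mukai transform to $\hat A$, for which $\om'=-\om^{-1}$ and $c=\om^n/n!$.

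\section{Powers of an elliptic curve}\label{ell-sec}

\subsection{The last factor}

Let $E$ be an elliptic curve, and let $H_1,\ldots,H_N$ be the classes of fibers of the projections $E^N\to E$. By \cite[Thm.\ 5.9]{Liu} and \cite[Thm.\ 4.5]{LMPSZ}, there is a stability on $E^N$ with the central charge $Z_{i\sum H_j}$, whose lattice is given by the numbers $H_{j_1}\cdots H_{j_s}\ch_{N-s}$, $0\le s\le N$ (see \cite[Thm.\ 4.2]{LLL} for arbitrary fields). It is full by Lemma \ref{cont-lem}. So we have the stabilities $\si_\om$ for $\om=\sum z_jH_j$, where all the parameters $z_j$ are in $\HP$.

Write $E^N=Y\times E$. We fix the parameters on $Y$, with the corresponding stability $(Z_Y,P_Y)$, and vary only the last parameter $z$. For $p\in E$ let $F_p\in D^b(Y)$ be the restriction of $F$ to $Y\times p$. The central charge is
$$Z=Z_1-zZ_0,\qquad\text{where }\ Z_0(F)=Z_Y(F_p),\quad Z_1(F)=Z_Y(p_{Y*}F).$$
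Set $z_F=Z_1(F)/Z_0(F)\in\C\cup\{\infty\}$ and $Q=-\Im(Z_1\overline{Z_0})$. For a divisor $D$ on $E$ we write $F(D)$ for the twist of $F$ by the pull-back of $D$.

\begin{lem}\label{last-lem}
Let $F\in P(\phi)$ be nonzero.

\noindent
(i) For effective $D$ one has $F(-D)\in P([\phi-1,\phi])$ and $F(D)\in P([\phi,\phi+1])$. Push-forward from $Y\times p$ sends $P_Y(\psi)$ into $P(\psi)$, and $F_p\in P_Y([\phi,\phi+1])$.

\noindent
(ii) For $g\in\SL_2(\Z)$ there is an autoequivalence of $D^b(E)$ whose action on $D^b(Y\times E)$ replaces $z$ by $gz$ and $z_F$ by $gz_F$. It changes all phases by the same amount, which does not depend on $Y$.

\noindent
(iii) One has $Q(F)\ge0$. Equivalently, $z_F\notin\HP$.
\end{lem}

\begin{proof}
(i) By Lemma \ref{twist-lem}, we have $F(-D)\in P([\phi-1,\phi])$ and $F\ot\OO_{Y\times p}\in P([\phi,\phi+1])$. The statement about $F(D)$ follows by adjunction. Proposition \ref{induce-prop}(i) induces a full stability on $Y\times p$, which equals $(Z_Y,P_Y)$ by Proposition \ref{unique-prop}.

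(ii) Autoequivalences of $D^b(E)$ act on $(Z_1,Z_0)$ as they do on the degree and the rank, so Lemma \ref{transport-lem}(ii) applies. By a repeated use of (i), the change of phases can be computed on objects pushed forward from $\{0\}\times E$.

(iii) By (i), we have $\Im(Z_0(F)/Z(F))\ge0$. Suppose $z_F\in\HP$. Then this inequality means that $\Im z_F\le\Im z$. By (ii), we get $\Im gz_F\le\Im gz$ for all $g\in\SL_2(\Z)$, that is,
$$\frac{\Im z_F}{|z_F-t|^2}\le\frac{\Im z}{|z-t|^2}\qquad\text{for all }t\in\Q.$$
Both sides have integral $\pi$ over $t\in\R$, so $z_F=z$. This contradicts $Z(F)\ne0$.
\end{proof}

\subsection{Phases on a general fiber}

\begin{lem}\label{fiber-lem}
Let $F\in P(\phi)$ and $y=\Im z$. Then for all but finitely many $p\in E$,
$$y\int\frac{d\mu_{F_p}(\psi)}{s_1(\psi-\phi)}\le|Z(F)|.$$
\end{lem}

\begin{proof}
Rotating the central charges, we can assume that $\phi=0$. The mass of $F_p$ is at most $m(F)+m(F(-p))$, which does not depend on $p$. By the support property, $\mu_{F_p}$ takes finitely many values. Let $\mu$ be a value taken infinitely often. Let $D$ be a sum of $d$ distinct points $p$ with $\mu_{F_p}=\mu$, and set $G=F(D)$. The triangle $F\to G\to\bigoplus_{p\in D}F_p$ and Lemma \ref{mass-lem}(i) give $m_t(G)/d\to\int e^{t\psi}d\mu$ for every $t$, as $d\to\infty$. All these measures are supported on $[0,1]$, so $\mu_G/d\to\mu$ weakly.

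Let $G_1,\ldots,G_r$ be the HN factors of $G$, of phases $1\ge\psi_1>\dots>\psi_r\ge0$. Set
$$b_j=Z(G_j(-D)),\qquad B_j=b_1+\dots+b_j.$$
We claim that $B_j$ is nonzero and has argument in $(-\pi,0]$. This is clear for $B_r=Z(F)$. For $j<r$ let $G'\to G\to G''$ be the truncation after the $j$th factor. By Lemma \ref{last-lem}(i), we have $G'(-D)\in P(>-1)$ and $G''(-D)[-1]\in P(<0)$. Since $G(-D)=F$, we get $G'(-D)\in P((-1,0])$, which proves the claim.

Define $\eta\in(0,\pi/2)$ by $\cot\eta=d/2y$. By Lemma \ref{last-lem}(iii), the number
$$q_j=\frac{b_j}{Z(G_j)}=1-\frac{d}{z_{G_j}-z}$$
lies in the closed disc with center $1-i\cot\eta=-ie^{i\eta}/\sin\eta$ and radius $\cot\eta$. Hence,
\begin{equation}\label{disc-eq}
-\Im(e^{-i\eta}q_j)\ge\tan(\eta/2),\qquad\arg q_j\in[2\eta-\pi,0].
\end{equation}
The number $\pi\psi_1+\arg q_1\in(-\pi,\pi]$ is the argument of $B_1$, so it is nonpositive. Thus $\pi\psi_1\le\pi-2\eta$, and all the angles $\theta_j=\pi\psi_j+\eta$ lie in $(0,\pi)$.

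Since $\Im B_r=0$, summation by parts gives
$$|Z(F)|=\sum_j\Re b_j=\sum_j\frac{-\Im(e^{-i\theta_j}b_j)}{\sin\theta_j}+\sum_{j<r}(\cot\theta_j-\cot\theta_{j+1})\Im B_j.$$
Each term of the last sum is a product of two nonpositive numbers. So \eqref{disc-eq} yields
$$|Z(F)|\ge\tan(\eta/2)\sum_j\frac{|Z(G_j)|}{\sin\theta_j}\ge\tan(\eta/2)\int\frac{d\mu_G(\psi)}{\sin\pi\psi+\eps}$$
for every $\eps\ge\eta$. Let $d\to\infty$, so that $d\tan(\eta/2)\to y$, and then let $\eps\to0$.
\end{proof}

\begin{prop}\label{fiber-prop}
Let $F$ be semistable of phase $\phi$ on $E^n\times E^{N-n}$, with the parameters $z_1,\ldots,z_N$. Then for a Zariski dense set of points $p\in E^n$ the restriction $F_p$ to $p\times E^{N-n}$ satisfies
$$\Im z_1\cdots\Im z_n\int\frac{d\mu_{F_p}(\psi)}{s_n(\psi-\phi)}\le|Z(F)|.$$
\end{prop}

\begin{proof}
Set $M_a(G)=\int s_a(\psi-\phi)^{-1}d\mu_G(\psi)\in[0,\infty]$. For all real $\de$, Euler's integral gives
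$$\frac1{s_a(\de)}=\Bigl(\frac1\pi\int_\R\frac{e^{t\de/a}}{1+e^t}\,dt\Bigr)^a.$$
So $1/s_a$ is the Laplace transform of a positive measure, and $M_a$ is subadditive in triangles by Lemma \ref{mass-lem}(i).

Concavity of $\log\sin$ gives $s_a(\de)s_1(\de')\le s_{a+1}(\de+\de')$. Together with Lemma \ref{fiber-lem}, this shows that restriction to a general fiber over one factor, with the parameter $z$, satisfies
$$\Im z\cdot M_{a+1}(G_p)\le M_a(G)$$
for semistable $G$. By subadditivity, the same holds for all $G$. Now apply Lemma \ref{fiber-lem} to the first factor and this inequality to the next $n-1$ factors.
\end{proof}

\subsection{Exterior products}

\begin{prop}\label{product-prop}
Let $G$ and $F$ be semistable on $E^b$ and $E^a$, with all the parameters in $\Q(i)$. Then $G\boxtimes F$ is semistable on $E^{b+a}$ of phase $\phi(G)+\phi(F)$.
\end{prop}

\begin{proof}
We fix $G$ and use induction on $a$, the case $a=0$ being trivial. Write $E^a=Y\times E$ and let the last parameter $z$ vary in $\HP$. Suppose that $G\boxtimes F$ has an HN factor whose phase is too large. Passing to stable factors, we find $z\in\HP$ and objects $F$, $K$, stable at $z$, such that
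\begin{equation}\label{bad-eq}
\Hom(K,G\boxtimes F)\neq0,\qquad u:=\phi(K)-\phi(G)-\phi(F)>0.
\end{equation}
The other parameters are rational, so the values of $Q$ form a discrete set. Choose such a triple $(z,F,K)$ with $Q(F)+Q(K)$ minimal.

By Lemma \ref{last-lem}(iii), the central charges of $F$ and $K$ do not vanish on $\HP$. So their phases, and hence $u$, extend to bounded harmonic functions on $\HP$. Let $U$ be the connected component of $\{u>0\}$ containing $z$.

We claim that $F$ and $K$ are stable on all of $U$. Otherwise, along some path in $U$ there is a first point $z^*$ at which one of them is strictly semistable. Let $v_1,\ldots,v_r\in\C^2$ be the values of $(Z_0,Z_1)$ on its stable factors. They are not all positive multiples of one vector, since then the object would be strictly semistable near $z^*$. They lie in a three-dimensional real subspace containing $\ker Z$, on which $Q$ has signature $(1,2)$, and they belong to the same half of the cone $Q\ge0$. Hence, $Q(\sum v_j)>\sum Q(v_j)$. Some pair of stable factors of $K$ and $F$ satisfies \eqref{bad-eq} at $z^*$, and this contradicts minimality.

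The function $u$ extends continuously to $\R\setminus\{z_F,z_K\}$. By the maximum principle for bounded harmonic functions, it is positive at some point of this set lying in the closure of $U$. So $U$ contains a half-disc centered at a rational point $t\neq z_F,z_K$ with $u(t)>0$. Using Lemma \ref{last-lem}(ii), we move $t$ to $\infty$. Then $F$ and $K$ are stable for all large $|z|$, the numbers $z_F$, $z_K$ are finite, and $u(\infty)>0$.

Twisting by a line bundle of degree $d$ on $E$ amounts to replacing $z$ by $z-d$. So for fixed $z$ and $d\gg0$ the twists $F(d)$ and $F(-d)$ are stable. As $d\to\infty$ their phases tend to $\psi_F$ and $\psi_F-1$, for some $\psi_F$. Any point $p\in E$ lies in a reduced divisor of degree $2d$, so $F_p$ is a summand of the cone of a map $F(-d)\to F(d)$. Hence, $F_p\in P_Y(\psi_F)$ for every $p$.

In the same way, all $K_p$ are semistable of some phase $\psi_K$, and $\psi_K-\phi(G)-\psi_F=u(\infty)>0$. By the induction assumption, $\Hom^{\le0}(K_p,G\boxtimes F_p)=0$ for all $p$. By \eqref{fiberwise-eq}, this contradicts \eqref{bad-eq}.

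HN factors whose phase is too small are excluded by the same argument, applied to $\Hom(G\boxtimes F,K)$ and $-u$.
\end{proof}

\section{Arbitrary abelian varieties}\label{main-sec}

\subsection{Comparison with a power of an elliptic curve}

Let $\iota:A\to\Pi=\prod_a\P^{n_a}$ be a closed embedding. Let $h_a$ be the hyperplane classes, and denote their restrictions to $A$ by the same letters. Set $N=\sum n_a$, and let $\pi:E^N\to\Pi$ be the product of the maps $E^{n_a}\to\operatorname{Sym}^{n_a}(E/\pm1)=\P^{n_a}$. These maps are flat of degree $2^{n_a}n_a!$, and $\pi^*h_a$ is twice the sum of the classes $H_j$ in the $a$th block.

For a collection $T=(T_a)$ of positive numbers let $\si^T$ be the stability on $E^N$ attached to $i\sum T_a\pi^*h_a$. The following is Li's construction \cite{Li}, carried out for several projective spaces.

\begin{prop}\label{tau-prop}
There is $T_0$ such that whenever all $T_a\ge T_0$, the preimage of the slicing of $\si^T$ under $\pi^*\iota_*$ defines a stability $\tau_T$ on $A$ with the central charge
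$$Z_{\tau_T}(F)=\frac{Z_{\si^T}(\pi^*\iota_*F)}{\deg\pi}=\int_Ae^{-i\sum T_ah_a}\td(\Pi)^{-1}\ch(F).$$
It depends continuously on $T$.
\end{prop}

\begin{proof}
First, $\pi^*\pi_*G$ is an iterated extension of objects $w^*G(-D_w)$. Here $w$ is a signed permutation preserving the blocks, and $D_w$ is a sum of fibers of surjective homomorphisms $E^N\to E$.

To see this for one block, factor the map as $E\times E^{r-1}\to E\times\P^{r-1}\to\P^r$. The base change of the second map to $E^r$ is the divisor in $E^r\times E$ formed by the $2r$ graphs $x'=\pm x_j$. Its structure sheaf is filtered by the line bundles $\OO(-D)$ on these graphs, where $D$ is the intersection with the preceding graphs. The first map is flat, and over each graph it gives the analogous fiber product for the remaining $r-1$ coordinates. So the claim follows by induction on $r$.

Each $w$ preserves $\si^T$ by Proposition \ref{unique-prop}. Thus, Lemma \ref{twist-lem} and Proposition \ref{induce-prop}(ii) give a stability on $\Pi$.

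Next, $\iota_*\OO_A$ is a summand of a finite complex $[\cdots\to W_2\to W_1\to\OO]$ whose terms are sums of line bundles. When all $T_a$ are large, these finitely many line bundles change phases by less than $1$. Indeed, multiplying the blocks of $E^N$ by suitable rational numbers brings all $T_a$ into $[1,4]$ and makes the twists arbitrarily small, so we can use the continuity of $\si_\om$. Hence, Proposition \ref{induce-prop}(i) applies to $\iota$. The formula for the central charge is the Riemann--Roch theorem, and continuity is inherited from $\si^T$.
\end{proof}

\begin{thm}\label{exist-thm}
(i) The stabilities $\si_\om$ of Proposition \ref{family-prop} exist on every abelian variety.

\noindent
(ii) Let $h=\sum h_a$, fix $c\in\Q_{>0}$, and let all $T_a$ be equal to $T=cl^2$. As $l\to\infty$, the distance between the slicings of $\tau_T$ and $\si_{iTh}$ tends to $0$, and the ratio of the masses tends to $1$ uniformly.
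\end{thm}

\begin{proof}
If $G$ is $\si^T$-semistable, then $[l]_*G$ is $\si^c$-semistable with the same central charge. So the support property of $\si^c$ gives
$$\Bigl|\int_A\nu\cdot\td(\Pi)^{-1}\ch(F)\Bigr|\le CT^{-j}|Z_{\tau_T}(F)|$$
for every $\tau_T$-semistable $F$ and every monomial $\nu$ of degree $j$ in the $h_a$. In the class $e^{-iTh}(\td(\Pi)-1)$ the monomials of degree $j$ have coefficients $O(T^{j-1})$. Therefore, $|Z_{iTh}-Z_{\tau_T}|\le C'T^{-1}|Z_{\tau_T}|$ on $\tau_T$-semistable objects.

For large $l$ we can thus deform $\tau_T$ to a stability with the central charge $Z_{iTh}$, moving the slicing by $O(1/T)$. Its lattice is the image of $\NN(A)$ in $\NN(\Pi)$, so it is full by Lemma \ref{cont-lem}. This proves (i). Points have phase $0$ for this stability, so it equals $\si_{iTh}$. Now (ii) follows from Lemma \ref{mass-lem}(ii).
\end{proof}

\subsection{Additivity of phases}

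\begin{thm}\label{product-thm}
Let $A$ and $A'$ be abelian varieties, $\om\in D_A$ and $\om'\in D_{A'}$. Then
$$P_\om(\phi)\boxtimes P_{\om'}(\phi')\sub P_{(\om,\om')}(\phi+\phi').$$
\end{thm}

\begin{proof}
It is enough to consider stable objects $F$ and $F'$. Since stability is open and semistability is closed, we can assume that $\om$ and $\om'$ are rational. Tensoring with semihomogeneous bundles, we reduce to $\om=ich$ and $\om'=ich'$, with $c\in\Q_{>0}$ and very ample $h$, $h'$.

Consider the stabilities $\tau_T$, $T=cl^2$, for the embeddings given by $h$ and $h'$ and for their product. By Proposition \ref{product-prop}, exterior products add phases for these stabilities. By Theorem \ref{exist-thm}(ii), the HN phases of $[l]^*F$ and $[l]^*F'$ for $\tau_T$ tend to $\phi$ and $\phi'$. Applying the same theorem to $A\times A'$, we see that the HN phases of $[l]^*(F\boxtimes F')$ for $\si_{l^2(\om,\om')}$ tend to $\phi+\phi'$. But these are the HN phases of $F\boxtimes F'$ for $\si_{(\om,\om')}$, so they do not depend on $l$.
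\end{proof}

\subsection{Generic ranks}

Set $r_j(F)=\rk\HH^j(F)$. These numbers are subadditive in triangles.

\begin{prop}\label{rank-prop}
For $F\in P_\om(\phi)$ one has
\begin{equation}\label{rank-eq}
\vol(\om)\sum_j\frac{r_j(F)}{s_n(-j-\phi)}\le|Z_\om(F)|.
\end{equation}
\end{prop}

\begin{proof}
By subadditivity we can assume that $F$ is stable. Since $1/s_n$ is lower semicontinuous, we can then assume that $\om$ is rational. Tensoring with a semihomogeneous bundle multiplies both sides by its rank. So it suffices to treat semistable objects for $\om=2icH$, with $c\in\Q_{>0}$ and $H$ very ample.

Let $\iota:A\to\P^n\times\P^{n'}$ be given by a finite linear projection $f:A\to\P^n$ and by the embedding defined by $H$. Then $h_1=h_2=H$ on $A$. So the central charge of $\tau_{(T_1,T_2)}$ depends only on $T_1+T_2$. By continuity, the same is true for the stability itself. In particular,
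$$\tau:=\tau_{(T,T)}=\tau_{(2T-T_0,\,T_0)}.$$

Let $G$ be $\tau$-semistable of phase $\psi$. For general $p\in E^n$ the restriction of $\pi^*\iota_*G$ to $p\times E^{n'}$ has finite support. Since $f$ has degree $H^n$, its $j$th cohomology sheaf has length $2^{n'}n'!\,H^n\,r_j(G)$. These sheaves give the HN factors of the restriction, of phases $-j$. We apply Proposition \ref{fiber-prop} with $z_1=\dots=z_n=2i(2T-T_0)$ and divide by $\deg\pi$. The result is
\begin{equation}\label{tau-rank-eq}
(2T-T_0)^n\frac{H^n}{n!}\sum_j\frac{r_j(G)}{s_n(-j-\psi)}\le|Z_\tau(G)|.
\end{equation}

Choose numbers $a_j\ge0$, almost all zero, with $a_js_n(-j-\phi)<1$, and let $T=cl^2$. By Theorem \ref{exist-thm}(ii), the HN phases of $[l]^*F$ for $\tau$ tend to $\phi$, and its mass is $(1+o(1))l^{2n}|Z_\om(F)|$. Summing \eqref{tau-rank-eq} over the HN factors, we get for large $l$
$$(2cl^2-T_0)^n\frac{H^n}{n!}\sum_ja_jr_j(F)\le(1+o(1))\,l^{2n}|Z_\om(F)|.$$
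It remains to let $l\to\infty$ and to take the supremum over $(a_j)$.
\end{proof}

\subsection{Generic Ext-groups}

For $F,G\in D^b(A)$ set
$$h^j(F,G)=\min_{\xi\in A\times\hat A}\dim\Ext^j(T_\xi F,G).$$
The minimum is attained on a dense open set, so $h^j$ is subadditive in each argument.

\begin{thm}\label{main-thm}
Let $A$ be an abelian variety of dimension $n\ge1$ and let $\om\in D_A$. Let $S$ be an LI-object and $F$ a nonzero $\si_\om$-semistable object. Set $\de_j=\phi(F)+j-\phi(S)$.

\noindent
(i) One has
\begin{equation}\label{main-eq}
\sum_j\frac{h^j(S,F)}{s_n(\de_j)}\le\frac{|Z_\om(S)|\,|Z_\om(F)|}{\vol(\om)}.
\end{equation}
In particular, $h^j(S,F)=0$ unless $0<\de_j<n$.

\noindent
(ii) If equality holds in \eqref{main-eq}, then all stable factors of $F$ are LI-objects.
\end{thm}

\begin{proof}
(i) By Lemma \ref{transport-lem}(ii), both sides are invariant under the autoequivalences attached to $\BU(\Z)$ and under the Fourier--Mukai transform. They are also additive in $S$. By \cite[Prop.\ 1.4.1]{P}, we can thus assume that $S=V_\ga$. Replacing $(S,F,\om)$ by $(\OO,F\ot V_\ga^\vee,\om-\ga)$ changes neither side. The Fourier--Mukai transform then reduces us to $S=\OO_x[-n]$. In this case $h^j(S,F)=r_j(F)$ and $s_n(\de_j)=s_n(-j-\phi(F))$, so \eqref{main-eq} is \eqref{rank-eq}.

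(ii) We start with the following observation:
\begin{itemize}
\item[($*$)] if the stable factors of $F\ot V_\ga^\vee$ are LI-objects, then so are those of $F$.
\end{itemize}
Indeed, $F\ot V_\ga^\vee\ot V_\ga$ is then an iterated extension of stable LI-objects of the same phase, by \cite[Thm.\ 2.4.1]{P} and Proposition \ref{family-prop}(ii). It is also an iterated extension of twists of $F$ by $\Pic^0(A)$.

By ($*$) and the reduction in (i), it is enough to study equality in \eqref{rank-eq}. By subadditivity, equality for $F$ implies equality for each stable factor, and also that each $r_j(F)$ is the sum of the numbers $r_j$ for the factors. So let $F$ be stable, with equality at $\om=\beta+i\alpha$. We consider the disc $\om_z=\beta+z\alpha$, where $z\in\HP$ and $y=\Im z$.

{\it Step 1: the central charge on the disc.} The object $F$ is stable for $z$ near $i$. For each $j$ with $r_j=r_j(F)\neq0$ the function
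$$g_j(z)=\bigl(|Z_{\om_z}(F)|/\vol(\om)\bigr)^{1/n}\exp\bigl(i\pi(\phi_{\om_z}(F)+j)/n\bigr)$$
is holomorphic there, and $u_j=-\Im g_j/y$ is positive. The inequality \eqref{rank-eq} at $\om_z$ says that $\sum r_ju_j^{-n}\le1$. Since $yu_j$ is harmonic, $u_j$ is killed by the elliptic operator $\mathcal D=\Delta+2y^{-1}\partial_y$. Hence,
$$\mathcal D\Bigl(\sum r_ju_j^{-n}\Bigr)=n(n+1)\sum r_ju_j^{-n-2}|\nabla u_j|^2\ge0.$$
The sum $\sum r_ju_j^{-n}$ has a maximum at $z=i$. By the strong maximum principle it is constant, so each $u_j$ is constant. Thus $g_j=u_j\cdot(t-z)$, where $t$ is real and is the only root of $Z_{\om_z}(F)$. The phase of $F$ now determines $j$, so only one $j$ occurs, and
\begin{equation}\label{equality-eq}
Z_{\om_z}(F)=(-1)^jr_j\vol(\om)(t-z)^n,\qquad\phi_{\om_z}(F)=-j+\frac n\pi\arg(t-z),
\end{equation}
with $\arg(t-z)\in(-\pi,0)$.

{\it Step 2: $F$ is stable on the whole disc.} Otherwise, along some path there is a first point $z^*$ at which $F$ is strictly semistable. By \eqref{equality-eq}, equality in \eqref{rank-eq} still holds at $z^*$. So Step 1 applies at $z^*$ to all stable factors, with the same $j$. They have the same phase at $z^*$, hence the same $t$. Then $F$ is strictly semistable near $z^*$, a contradiction.

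{\it Step 3: the class $\ga=\beta+t\alpha$ is rational.} Set $v=(-1)^j\ch(F)/r_j$. By \eqref{equality-eq}, this class has rank $1$. We show that its component $v_1$ of degree one equals $\ga$. For $n=1$ this is immediate from \eqref{equality-eq}, so let $n\ge2$.

For $\om'\in D_A$ near the disc, \eqref{rank-eq} reads
$$-\Im\bigl(Z_{\om'}(v)^{1/n}\bigr)\ge\vol(\om')^{1/n},$$
with equality on the disc. The same inequality holds for $e^\ga$ in place of $v$: apply \eqref{rank-eq} to $V_{\ga'}$ and let $\ga'\to\ga$. The two branches of the root agree on the disc, where both equal $(t-z)\vol(\om)^{1/n}$. So at the points of the disc both left-hand sides have the same differential as the right-hand side. Hence, the holomorphic functions $Z_{\om'}(v)$ and $Z_{\om'}(e^\ga)$ have the same differential there. This means that
$$\int_A\nu\,e^{(t-z)\alpha}(e^{-\ga}v-1)=0\qquad\text{for all }\nu\in\NS(A),\ z\in\HP.$$
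The coefficient of $(t-z)^{n-2}$ gives $\nu\,\alpha^{n-2}(v_1-\ga)=0$ for all $\nu$. By the Hodge index theorem, $\ga=v_1$.

{\it Step 4: conclusion.} Let $F'$ be the Fourier--Mukai transform of $F\ot V_\ga^\vee$. By Step 2, Lemma \ref{transport-lem} and \eqref{equality-eq}, it is semistable at $iT\alpha^{-1}$ for all $T>0$, and its mass $M$ does not depend on $T$. Let $L$ be ample on $\hat A$. Applying (i) to $S=L^{-d}$ and letting $T\to\infty$, we get
$$\sum_qh^q(L^{-d},F')\le M\qquad\text{for all }d.$$
For $d\gg0$ the left-hand side is the sum of the Hilbert polynomials of the sheaves $\HH^q(F')$. So $F'$ has finite support, and its stable factors are shifts of sheaves $\OO_x$. By ($*$), $F$ is an LI-object.
\end{proof}

\begin{exs}
1. Let $\om=\beta+i\alpha$ be rational, $S=\OO_x[-n]$, and $F=V_{\beta+t\alpha}$ with $t\in\Q$. Then \eqref{main-eq} is an equality with a single nonzero term, and the corresponding values of $\de_0$ are dense in $(0,n)$. So on any given $A$ the function $s_n$ is the smallest continuous weight for which Theorem \ref{main-thm}(i) holds.

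\noindent
2. Equality can involve several degrees. Let $(A,\Theta)$ be a principally polarized surface and $\om=i\Theta/2$. Let $F$ be the restriction of the rank $4$ bundle $V_{\Theta/2}$ to $\Theta$ (Raynaud's bundle). It is an extension of $V_{-\Theta/2}[1]$ by $V_{\Theta/2}$, both of phase $-1/2$ and mass $2$. For $S=\OO$ we have $h^0=h^1=1$ and $s_2(\de_0)=s_2(\de_1)=1/2$. Both sides of \eqref{main-eq} equal $4$.
\end{exs}

\begin{cor}\label{pair-cor}
(i) Let $F$ and $G$ be $\si_\om$-semistable, and set $\de_j=\phi(G)+j-\phi(F)$. Then
$$\sum_{0\le\de_j\le n}\frac{h^j(F,G)}{(1+\sin(\pi\de_j/n))^n}\le\frac{|Z_\om(F)|\,|Z_\om(G)|}{\vol(\om)}.$$

\noindent
(ii) For arbitrary $F,G\in D^b(A)$ one has
$$\sum_jh^j(F,G)\le2^n\,\frac{m(F)\,m(G)}{\vol(\om)}.$$
If $F$ is an LI-object, then the factor $2^n$ can be omitted.
\end{cor}

\begin{proof}
(i) Let $\Omega=(-\bar\om,\om)\in D_{A\times A}$. By Lemma \ref{transport-lem}(i) and Theorem \ref{product-thm}, the object $F^\vee\boxtimes G$ is $\si_\Omega$-semistable of phase $\phi(G)-\phi(F)-n$. For the LI-object $S=\OO_\Delta[-n]$ we have $h^j(S,F^\vee\boxtimes G)=h^j(F,G)$.

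For any $\Omega'\in D_{A\times A}$ the phase of $\OO_{A\times0}$ equals that of $\OO_A$ for $\Omega'|_{A\times0}$. This follows from Theorem \ref{product-thm} when $\Omega'$ is split, and by continuity in general. An automorphism of $A\times A$ gives the same statement for the diagonal. Since $\Omega|_\Delta=2i\alpha$, we get $\phi(S)=-3n/2$ and $|Z_\Omega(S)|=2^n\vol(\om)$. Now apply Theorem \ref{main-thm}(i), using $\vol(\Omega)=\vol(\om)^2$ and
$$s_{2n}(\de+n/2)=2^{-n}(1+\sin(\pi\de/n))^n\qquad\text{for }0\le\de\le n.$$

(ii) For semistable objects $h^j$ vanishes unless $0\le\de_j\le n$, by Serre duality. It remains to sum (i), or \eqref{main-eq}, over the HN factors.
\end{proof}

\begin{rem}
We do not know whether \eqref{main-eq} holds for every pair of semistable objects when $n\ge2$. The loss in Corollary \ref{pair-cor} arises because its proof uses only the semistability of $F^\vee\boxtimes G$, and not its product form.
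\end{rem}

\end{document}
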